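\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
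\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quaternionic hyperbolic manifolds with $b_2=0$]{Closed quaternionic hyperbolic manifolds with vanishing second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct closed quaternionic hyperbolic manifolds of dimension~$4n$ with vanishing second Betti number and arbitrarily large injectivity radius. They lie in congruence towers, for which we determine exactly which Betti numbers vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}

In~\cite{CD}, Calegari and Dunfield answered a question of Cooper by constructing closed hyperbolic $3$-manifolds with $b_1=0$ and arbitrarily large injectivity radius. Their proof assumed some standard conjectures, which were removed by Boston and Ellenberg~\cite{BE}. This vanishing is global, in the sense that it is not forced by the representation theory of the isometry group. Vanishing of the same kind is known for complex hyperbolic manifolds coming from division algebras~\cite{Clo93}, and for real hyperbolic $7$-manifolds coming from triality~\cite{BC}.

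Now let $M$ be a closed quaternionic hyperbolic manifold of real dimension $4n\ge 8$. Then $b_j(M)=0$ for odd $j<n$ (see \cite{VZ,SW}), and the parallel $4$-form gives $b_{4t}(M)\ge 1$ for $0\le t\le n$. In low degree this leaves the numbers $b_{4t+2}(M)$, beginning with $b_2(M)$. No local argument can show that $b_2(M)=0$, because by a theorem of Li~\cite{Li} every $M$ has a finite cover with $b_2>0$. The lack of such a vanishing theorem is the reason that Bass and Lubotzky~\cite{BL} built their counterexample to Platonov's conjecture from $F_{4(-20)}$ and not from $\Sp(n,1)$. We know of no earlier example with $b_2(M)=0$.

We show that such examples exist for every $n\ge 2$, with arbitrarily large injectivity radius and in infinitely many commensurability classes (Corollary~\ref{cor: manifolds}). This settles the quaternionic analogue of Cooper's question in the first degree where it arises.

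In fact we treat every degree. Let $F$ be a totally real field of even degree with a unit of norm~$-1$. Let $\Gamma(\fp^k)\subset\Sp(n,1)$ be the principal congruence subgroups of a group over $F$ which is split at all finite places. Say that the prime $\fp$ is \emph{CM-free} if no totally imaginary quadratic extension of $F$ is unramified outside~$\fp$. For $0<j\le 2n$ we prove (Theorem~\ref{thm: towers}) that $b_j(\Gamma(\fp^k))=0$ for all~$k$ if
\begin{enumerate}
\item $j$ is odd and $j<n$, or
\item $j=4t+2$ with $3t<n$, and $\fp$ is CM-free,
\end{enumerate}
and that $b_j(\Gamma(\fp^k))\to\infty$ in every other case. For $F=\Q(\sqrt5)$ the CM-free primes have density~$3/4$, so both behaviours of $b_2$ occur for a positive proportion of the towers over a single orbifold. The proofs rely on:
\begin{itemize}
\item Arthur's classification~\cite{Art}, as extended to the groups at hand by Ta\"ibi~\cite{Tai19};
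\item the real packets of Adams and Johnson~\cite{AJ,AMR}, and the computation of their cohomology in~\cite{VZ};
\item the description by Aubert duality of the $p$-adic packets whose parameters have trivial monodromy~\cite{Art,Xu,AGIKMS}.
\end{itemize}

The paper is organised as follows. Section~\ref{sec: groups} introduces the lattices, and Section~\ref{sec: Arthur} states what we need from the classification. In Section~\ref{sec: CM-free} we show that an orthogonal constituent of a cohomological parameter whose dimension is $2$ modulo~$4$ has a central character which cuts out a CM extension, unramified away from the level. A unit of norm $-1$ rules out such extensions for many levels of arbitrary depth. In Section~\ref{sec: construction} we construct automorphic representations of the shapes which are not excluded, with ramification at one prescribed prime only. The two halves are combined in Section~\ref{sec: Betti}. Finally, in Section~\ref{sec: higher rank} we obtain cocompact lattices in $\Sp(p,q)$ and $\Sp_{2N}(\R)$ whose cohomology is that of the compact dual in about twice the range given by~\cite{VZ}.

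Our results depend on~\cite{Art}, and the last of the statements assumed there are proved in the preprints~\cite{AGIKMS} and~\cite{HD}. We make no claim about commensurability classes defined by groups which are non-split at some finite place.

The closest earlier work concerns level one over~$\Q$. There all the central characters in question are trivial, and the resulting congruence modulo~$4$ is well known; see \cite{CR,Tai17}, and \cite{CPT} for the low degree intersection cohomology of the Satake compactification of~$\mathcal{A}_g$. Proposition~\ref{prop: parity} is an extension of that observation, and the point is that it survives in infinite towers. Lower bounds for Betti numbers in $p$-adic towers were obtained by theta lifting in~\cite{CM}.

\subsection{Notation and conventions}

\subsubsection{Fields}
Throughout, $F\ne\Q$ is a totally real number field and $v_0$ is a fixed real place of~$F$. A \emph{CM extension} is a totally imaginary quadratic extension of~$F$. The phrase ``unramified outside $S$'' refers only to finite places. We write $b_j(\Gamma)=\dim H^j(\Gamma,\C)$.

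\subsubsection{Representations}
We write $\rec$ for the local Langlands correspondence for general linear groups, $\omega_\sigma$ for the central character of~$\sigma$, and $\nu_d$ for the irreducible $d$-dimensional representation of $\SL_2(\C)$. For $w\in\frac12\Z_{>0}$, let $I_w$ be the representation of $W_\R$ induced from the character $z\mapsto (z/|z|)^{2w}$ of~$\C^\times$. Then
\begin{equation}\label{eqn: det}
\det I_w=\sgn^{2w+1}.
\end{equation}
The \emph{exponents} of an irreducible representation of $\GL_r(\R)$ are the $r$ entries of its infinitesimal character. For example, the parameter $I_w$ gives the exponents~$\pm w$.

\section{Lattices and their cohomology}\label{sec: groups}

\subsection{The groups}\label{subsec: groups}
Fix $N\ge2$. Let $D$ be the quaternion algebra over $F$ which is split at every finite place and ramified at every real place other than~$v_0$. It is ramified at $v_0$ if and only if $[F:\Q]$ is even. Let $\bG$ be the unitary group of a non-degenerate Hermitian form on $D^N$ which is definite at every real place $v\ne v_0$.

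The group $\bG$ is an anisotropic inner form of $\Sp_{2N}$, and it is split at every finite place. Put $G_0=\bG(F_{v_0})$. If $[F:\Q]$ is odd then $G_0=\Sp_{2N}(\R)$. If $[F:\Q]$ is even then $G_0=\Sp(p,q)$, and every signature with $p+q=N$ can be obtained. We always assume that $G_0$ is not compact. Let $X$ be its symmetric space and $X^u$ the compact dual.

Choose hyperspecial subgroups $K_v\subset\bG(F_v)$ at all finite places, such that $\prod_vK_v$ is compact open in $\bG(\A_{F,f})$. For a non-zero ideal $\fn\subset\cO_F$, let $K(\fn)\subset\prod_vK_v$ be the kernel of reduction modulo~$\fn$, and put
\[\Gamma(\fn)=\bG(F)\cap K(\fn).\]
This is a cocompact lattice in~$G_0$. For a prime $\fp$, the groups $\Gamma(\fp^k)$ are normal in $\Gamma(1)$ and have trivial intersection. So they are torsion-free for large~$k$, and the injectivity radius of $\Gamma(\fp^k)\backslash X$ tends to infinity.

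\subsection{Matsushima's formula}
Let $V$ be an irreducible finite-dimensional complex representation of $\bG(F\otimes\R)$. Let $\fg$ be the complexified Lie algebra of this group, and $K_\infty$ a maximal compact subgroup. Strong approximation and Matsushima's formula \cite[Ch.~VII]{BW} give
\begin{equation}\label{eqn: Matsushima}
H^j(\Gamma(\fn),V)=\bigoplus_\pi H^j(\fg,K_\infty;\pi_\infty\otimes V)\otimes\pi_f^{K(\fn)},
\end{equation}
where $\pi$ runs over the irreducible summands of $L^2(\bG(F)\backslash\bG(\A_F))$, with multiplicity. If $\pi$ contributes, then $\pi_\infty$ has the infinitesimal character of $V^\vee\cong V$.

\subsection{Cohomological representations}
Let $\fq$ be a $\theta$-stable parabolic subalgebra for~$G_0$, with Levi subgroup~$L$. Write $X_L$ for the symmetric space of $L$ and $X_L^u$ for its compact dual. Suppose that $\pi_\infty$ has the infinitesimal character of $V$, and that $\pi_{v_0}$ is a Vogan--Zuckerman module $A_\fq(\lambda)$. By \cite[Thms.~3.3 and~5.5]{VZ} we have
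\begin{equation}\label{eqn: VZ}
H^j(\fg,K_\infty;\pi_\infty\otimes V)\cong H^{j-R}(X_L^u,\C),\qquad R=\tfrac12(\dim X-\dim X_L).
\end{equation}

If $G_0=\Sp(p,q)$, then $L=\Sp(p-a,q-b)\times\prod_k\U(a_k,b_k)$, with $a=\sum a_k$ and $b=\sum b_k$. If $G_0=\Sp_{2N}(\R)$, then $L=\Sp_{2m}(\R)\times\prod_k\U(a_k,b_k)$. As $\fq$ varies in a fixed complex conjugacy class, the sizes of the factors are fixed, and all signatures of this form occur.

Suppose that $G_0=\Sp(n,1)$, so that $N=n+1$ and $\dim X=4n$. Then exactly one factor of $L$ has a signature of the form $(\ast,1)$, and we call it the \emph{distinguished factor}. The space $X^u_L$ is a complex or quaternionic projective space. Accordingly, \eqref{eqn: VZ} is non-zero in exactly the following degrees.
\begin{equation}\label{eqn: degrees}
\begin{array}{c|l}
\text{distinguished factor}&\text{degrees}\\ \hline
\U(d-1,1)& 2n+1-d+2e,\quad 0\le e\le d-1\\
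\Sp(m-1,1)& 2(n+1-m)+4e,\quad 0\le e\le m-1
\end{array}
\end{equation}

\section{The endoscopic classification}\label{sec: Arthur}

\subsection{Global parameters}
A \emph{parameter} is a formal unordered sum
\[\psi=\sigma_0[d_0]\boxplus\dots\boxplus\sigma_s[d_s],\]
where $\sigma_i$ is a self-dual cuspidal automorphic representation of $\GL_{r_i}(\A_F)$ and $d_i\ge1$, such that
\begin{itemize}
\item the pairs $(\sigma_i,d_i)$ are distinct and $\sum_ir_id_i=2N+1$;
\item $\sigma_i$ is of orthogonal type if $d_i$ is odd, and of symplectic type if $d_i$ is even;
\item $\prod_i\omega_{\sigma_i}^{d_i}=1$.
\end{itemize}
Its localisation at $v$ is $\psi_v=\bigoplus_i\rec(\sigma_{i,v})\otimes\nu_{d_i}$, which takes values in $\SO_{2N+1}(\C)$.

For a real place $v$, consider the $2N+1$ numbers
\begin{equation}\label{eqn: inf char}
w+\tfrac{d_i-1}{2}-e\qquad(w\text{ an exponent of }\sigma_{i,v},\ \ 0\le e<d_i,\ \ 0\le i\le s).
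\end{equation}
We say that $\psi$ is \emph{regular} if for every real $v$ they are distinct integers. We say that $\psi$ has \emph{weight zero} if for every real $v$ they are $-N,\dots,N$, which is the infinitesimal character of the trivial representation.

\begin{lem}\label{lem: shape}
Let $\psi$ be regular. After renumbering, $r_0$ and $d_0$ are odd, and $r_i$ is even for $i\ge1$. If $i\ge1$ and $v$ is real, then $\rec(\sigma_{i,v})$ is a sum of $r_i/2$ representations $I_w$ with $w\in\frac{d_i-1}{2}+\Z$.
\end{lem}
\begin{proof}
This is a form of Clozel's purity lemma \cite[Lem.~4.9]{Clo90}. For any $i$, the restriction of $\rec(\sigma_{i,v})$ to $\C^\times$ is a sum of characters $z^a\bar z^b$, in which both $a$ and $b$ are exponents. They lie in $\frac{d_i-1}2+\Z$, so $a+b\in\Z$. Since $\sigma_{i,v}$ is unitary and generic we have $|a+b|<1$, and hence $b=-a$. Every irreducible summand of $\rec(\sigma_{i,v})$ is therefore either an $I_w$ or a character with exponent~$0$.

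An exponent $0$ forces $d_i$ to be odd, and then contributes $0$ to the list~\eqref{eqn: inf char}. So for each $v$ at most one such character occurs among all the $\rec(\sigma_{i,v})$. Since $\sum r_id_i$ is odd, exactly one occurs, and it belongs to the unique index with $r_i$ odd.
\end{proof}

We always use this numbering, and we write $d_0=2m+1$. The component group of $\psi$ is $\cS_\psi\cong(\Z/2\Z)^s$. For $1\le i\le s$, its $i$th generator acts by $-1$ on the summand $\sigma_i[d_i]$ and by $1$ on the others.

\subsection{Real packets}\label{subsec: real packets}
Let $\psi$ be regular and let $v$ be real. The packet $\Pi_{\psi_v}$ of $\bG(F_v)$ is the Adams--Johnson packet (see \cite{AJ} and \cite[\S3]{Tai19}). It consists of the modules $A_\fq(\lambda)$ with infinitesimal character~\eqref{eqn: inf char}, where $\fq$ runs over the $\theta$-stable members of a complex conjugacy class of parabolic subalgebras with Levi factor
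\begin{equation}\label{eqn: Levi}
\Sp_{2m}\times\prod_{i=0}^s(\GL_{d_i})^{\lfloor r_i/2\rfloor}.
\end{equation}
We say that the factors $\GL_{d_i}$ \emph{belong to} the index $i$, and that $\Sp_{2m}$ belongs to the index~$0$. If $v\neq v_0$, the packet consists of one finite-dimensional representation, which is trivial if $\psi$ has weight zero.

\subsection{Packets at finite places}
Let $v$ be finite, and let $\cS_{\psi_v}$ be the component group of the centraliser of $\psi_v$ in $\SO_{2N+1}(\C)$. It is an elementary abelian $2$-group, and there is a natural map $\cS_\psi\to\cS_{\psi_v}$. By \cite[Thm.~1.5.1]{Art} there is a finite packet $\Pi_{\psi_v}$ of representations of $\bG(F_v)\cong\Sp_{2N}(F_v)$, and each member $\pi_v$ has a character $\langle\cdot,\pi_v\rangle$ of $\cS_{\psi_v}$. If $\psi_v$ is unbounded on the Weil group, the members are defined by parabolic induction from the bounded case, and we allow them to be reducible.

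\begin{lem}\label{lem: unramified}
Some member of $\Pi_{\psi_v}$ has a non-zero $K_v$-fixed vector if and only if every $\sigma_{i,v}$ is unramified.
\end{lem}
\begin{proof}
See \cite[Lem.~4.1.1]{Tai17}; we recall the argument, which is valid over any $p$-adic field. By the Iwasawa decomposition we may assume that $\psi_v$ is bounded. Apply the character identity \cite[Thm.~2.2.1(b)]{Art} to the image of $-1\in\SL_2(\C)$ and to the unit of the Hecke algebra of~$K_v$. One side is $\sum_{\pi_v}\dim\pi_v^{K_v}$.

The other side is a stable character of $\Sp_{2a}\times\SO_{2b}$, where the two factors correspond to the summands of $\psi_v$ with $d_i$ odd and with $d_i$ even. This group is split, since the summands with $d_i$ even have trivial determinant. The ordinary and twisted fundamental lemmas hold in every residue characteristic \cite{Hal,LMW}. Together with \cite[Thm.~2.2.1(a)]{Art}, they show that up to a non-zero constant this side is a product of two twisted traces of unit elements. These traces are taken on the representations of general linear groups attached to the two parts of~$\psi_v$. Their product is non-zero exactly when both representations are unramified, that is, when all the $\sigma_{i,v}$ are.
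\end{proof}

\begin{prop}\label{prop: cotempered}
Suppose that $\psi_v:W_{F_v}\times\SU(2)\times\SL_2(\C)\to\SO_{2N+1}(\C)$ is bounded on $W_{F_v}$ and trivial on $\SU(2)$. Then every character of $\cS_{\psi_v}$ is equal to $\langle\cdot,\pi_v\rangle$ for some $\pi_v\in\Pi_{\psi_v}$.
\end{prop}
\begin{proof}
Exchanging the roles of the last two factors gives a tempered parameter $\varphi$ with the same centraliser. The packet $\Pi_\varphi$ is in bijection with the characters of $\cS_\varphi=\cS_{\psi_v}$, by \cite[Thm.~1.5.1(b)]{Art}. The Aubert involution maps $\Pi_\varphi$ bijectively onto $\Pi_{\psi_v}$, and multiplies all the attached characters by one fixed character. For this see \cite[\S7.1]{Art}, as corrected and completed in \cite[App.~A]{Xu} and~\cite{AGIKMS}.
\end{proof}

\subsection{The multiplicity formula}
Let $\psi$ be regular. Let $\Pi_\psi$ consist of the products $\pi=\otimes'_v\pi_v$ with $\pi_v\in\Pi_{\psi_v}$ for all $v$, and $\pi_v$ spherical for $K_v$ at almost all~$v$. Each such $\pi$ has a character $\langle\cdot,\pi\rangle$ of~$\cS_\psi$. This character is a product of local terms, and the term at a finite place $v$ is the pullback of $\langle\cdot,\pi_v\rangle$. There is also Arthur's sign character $\varepsilon_\psi$ of~$\cS_\psi$. We will not need to know $\varepsilon_\psi$ or the terms at the real places.

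The group $\bG$ has discrete series at all real places and is split at all finite places, so the main theorem of~\cite{Tai19} applies to it.

\begin{thm}[Arthur, Ta\"ibi]\label{thm: multiplicity}
The part of $L^2(\bG(F)\backslash\bG(\A_F))$ on which the infinitesimal character is that of some finite-dimensional representation is isomorphic to
\[\bigoplus_{\psi\ \mathrm{regular}}\ \bigoplus_{\substack{\pi\in\Pi_\psi\\ \langle\cdot,\pi\rangle=\varepsilon_\psi}}\pi.\]
\end{thm}

\section{CM-free sets of places}\label{sec: CM-free}

\subsection{Existence}

\begin{defn}
A set $S$ of finite places of $F$ is \emph{CM-free} if no CM extension of $F$ is unramified outside~$S$. A prime $\fp$ is CM-free if $\{\fp\}$ is.
\end{defn}

\begin{lem}\label{lem: unit}
Let $u\in\cO_F^\times$ have norm $-1$. Then the set of finite places $v$ at which $u$ is a square in $F_v$ is CM-free. In particular, every CM extension of $F$ is ramified at some finite place, and $F$ has infinitely many CM-free primes.
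\end{lem}
\begin{proof}
Suppose that $\chi$ is the quadratic Hecke character of a CM extension unramified outside this set. Then $\chi_v(u)=1$ for every finite $v$, because either $u$ is a square at $v$ or $\chi_v$ is unramified. At every real place $\chi_v=\sgn$. Thus $1=\prod_v\chi_v(u)=\sgn N_{F/\Q}(u)=-1$, which is absurd.
\end{proof}

\begin{lem}\label{lem: sqrt5}
Let $F=\Q(\sqrt5)$ and $u=(1+\sqrt5)/2$. An odd prime $\fp$ is CM-free if and only if $u$ or $-u$ is a square modulo~$\fp$. These primes have density~$3/4$.
\end{lem}
\begin{proof}
Both $u$ and $-u$ have norm $-1$, so the condition is sufficient by Lemma~\ref{lem: unit}. Suppose that neither is a square modulo~$\fp$; then $-1$ is a square modulo~$\fp$. Consider the character of $(F\otimes\R)^\times\times\widehat{\cO}_F^\times$ given by the product of the two sign characters and the Legendre symbol at~$\fp$. It is trivial on $-1$ and on $u$, hence on $\cO_F^\times$. Since $F$ has class number one, it defines a quadratic Hecke character, and this cuts out a CM extension unramified outside~$\fp$.

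The density follows from the Chebotarev theorem for the biquadratic extension $F(\sqrt u,\sqrt{-u})/F$.
\end{proof}

\subsection{Parameters unramified outside a CM-free set}

\begin{prop}\label{prop: parity}
Let $S$ be CM-free, and let $\psi$ be a regular parameter all of whose constituents $\sigma_i$ are unramified outside~$S$. Then $r_id_i$ is divisible by $4$ for every $i\ge1$. Consequently
\[r_0d_0\equiv 2N+1\pmod 4.\]
\end{prop}
\begin{proof}
Let $i\ge1$. Since $r_i$ is even, we may assume that $d_i$ is odd. By Lemma~\ref{lem: shape} and~\eqref{eqn: det}, the component of $\omega_{\sigma_i}$ at every real place is $\sgn^{r_i/2}$. The character $\omega_{\sigma_i}$ is unramified outside~$S$, and its square is trivial because $\sigma_i$ is self-dual. If $r_i/2$ were odd, it would cut out a CM extension unramified outside~$S$.
\end{proof}

\section{Construction of automorphic representations}\label{sec: construction}

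Fix a prime $\fp$ of $F$ for the whole of this section.

\subsection{Forms on \texorpdfstring{$\GL_2$}{GL(2)} ramified at one prime}
The next two lemmas are standard.

\begin{lem}\label{lem: Hilbert}
Let $w\in\frac12+\Z_{\ge0}$. There is an infinite family of cuspidal representations $\tau$ of $\GL_2(\A_F)$ with trivial central character, unramified outside~$\fp$, such that $\rec(\tau_v)=I_w$ at every real place, and such that the components $\tau_\fp$ are supercuspidal and pairwise non-isomorphic.
\end{lem}
\begin{proof}
Let $B$ be the quaternion algebra which is ramified at $\fp$ and at all real places other than~$v_0$, and split at all other finite places. Let $\bH=B^\times/F^\times$, so that $\bH(F_\fp)$ is compact. Consider the holomorphic automorphic forms on $\bH$ of parallel even weight $2w+1$, of maximal level away from~$\fp$, and of level $U$ at~$\fp$. As $U$ shrinks to the identity, the dimension of this space tends to infinity. This follows from Riemann--Roch if $B$ is split at~$v_0$, and by counting double cosets otherwise.

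The irreducible representations of $\bH(F_\fp)$ are finite-dimensional, so infinitely many automorphic representations contribute. Only finitely many of them are one-dimensional, as those come from quadratic characters unramified outside~$\fp$. By~\cite{JL} the others transfer to cuspidal representations $\tau$ of the required weight, which are unramified outside $\fp$ and square-integrable at~$\fp$. Each possibility for $\tau_\fp$ arises only finitely often, because it fixes the conductor. Finally, only finitely many twists of the Steinberg representation have trivial central character.
\end{proof}

\begin{lem}\label{lem: dihedral}
Let $E$ be a CM extension, unramified outside $\fp$ and not split at~$\fp$, with quadratic character~$\chi$. There are infinitely many self-dual cuspidal representations $\sigma$ of $\GL_2(\A_F)$ of orthogonal type with central character~$\chi$, unramified outside~$\fp$, such that $\sigma_\fp$ is supercuspidal and $\rec(\sigma_v)=I_N$ at every real place.
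\end{lem}
\begin{proof}
Let $\bT$ be the torus of elements of norm one in $E$. Let $U^\fp$ be the maximal compact subgroup of $\bT(\A_{F,f}^\fp)$, and let $U_\fp\subset\bT(F_\fp)$ be a torsion-free open subgroup. The compact group $\bT(F\otimes\R)\times U^\fp\times U_\fp$ meets $\bT(F)$ in a finite torsion-free group, so it embeds in $\bT(F)\backslash\bT(\A_F)$.

Take the character of this compact group which is $z\mapsto z^N$ at each real place, is trivial on $U^\fp$, and is any character of order greater than $2$ on~$U_\fp$. Extend it to a character $\eta$ of $\bT(F)\backslash\bT(\A_F)$. Then $\mu(z)=\eta(z/\bar z)$ is a Hecke character of~$E$ which is trivial on $\A_F^\times$ and unramified outside~$\fp$. Its conjugate is $\mu^{-1}$, and $\mu_\fp^2\ne1$ by Hilbert's Theorem~90. The automorphic induction of $\mu$ therefore has the stated properties. It determines the pair $\{\mu,\mu^{-1}\}$, so the infinitely many choices on $U_\fp$ give infinitely many~$\sigma$.
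\end{proof}

\subsection{Adapted parameters}

\begin{defn}
A parameter $\psi$ of weight zero is \emph{adapted} to $\fp$ if
\begin{enumerate}
\item every $\sigma_i$ is unramified outside $\fp$;
\item $\psi_\fp$ is bounded on $W_{F_\fp}$ and trivial on $\SU(2)$;
\item for each $i\ge1$, the representation $\rec(\sigma_{i,\fp})\otimes\nu_{d_i}$ is irreducible and occurs only once in~$\psi_\fp$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop: growth}
Suppose that for infinitely many adapted parameters $\psi$, some member of $\Pi_{\psi_{v_0}}$ has non-zero cohomology in degree~$j$. Then $b_j(\Gamma(\fp^k))\to\infty$ as $k\to\infty$.
\end{prop}
\begin{proof}
Let $\psi$ be one of these parameters, and let $\pi_{v_0}$ be such a member. Let $\pi_v$ be trivial at the other real places. At each finite place $v\ne\fp$, use Lemma~\ref{lem: unramified} to choose $\pi_v\in\Pi_{\psi_v}$ with $\pi_v^{K_v}\ne0$.

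By condition~(3), the centraliser of $\psi_\fp$ acts on the $i$th summand by a sign, for each $i\ge1$. These signs define a left inverse to the map $\cS_\psi\to\cS_{\psi_\fp}$. Hence every character of $\cS_\psi$ is pulled back from $\cS_{\psi_\fp}$. By Proposition~\ref{prop: cotempered} we can therefore choose $\pi_\fp\in\Pi_{\psi_\fp}$ so that $\pi=\otimes'_v\pi_v$ satisfies $\langle\cdot,\pi\rangle=\varepsilon_\psi$.

By Theorem~\ref{thm: multiplicity} and~\eqref{eqn: Matsushima}, the parameter $\psi$ contributes to $H^j(\Gamma(\fp^k),\C)$ for all large~$k$. The contributions of different parameters are in direct sum, and the result follows.
\end{proof}

\begin{prop}\label{prop: families}
There are infinitely many adapted parameters of each of the following shapes, where $\tau$, $\tau_i$ and $\sigma$ are cuspidal on $\GL_2$.
\begin{enumerate}
\item[(a)] $1[2m+1]\boxplus\tau[d]$, for any even $d$ with $2\le d\le N$, and $m=N-d$.
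\item[(b)] $\Ad(\tau_0)[2m+1]\boxplus\tau_1[2]\boxplus\dots\boxplus\tau_s[2]$, for any $m,s\ge0$ with $3m+1+2s=N$, provided that $\fp$ is CM-free.
\item[(c)] $\chi[2N-1]\boxplus\sigma[1]$ with $\chi$ a quadratic character, provided that some CM extension is unramified outside $\fp$ and not split at~$\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
The representations of Lemma~\ref{lem: Hilbert} have trivial central character, so they are of symplectic type. For~(a), take $\tau$ from that lemma with $w=m+\frac{d+1}2$. The positive numbers in~\eqref{eqn: inf char} are then $1,\dots,m$ and $m+1,\dots,m+d$. For~(c), take $\chi$ and $\sigma$ from Lemma~\ref{lem: dihedral}. In both cases the parameter is adapted, because supercuspidal representations have irreducible parameters which are trivial on $\SU(2)$.

For~(b), apply Lemma~\ref{lem: Hilbert} to obtain $\tau_0$ with $w=m+\frac12$, and $\tau_i$ with $w=3m+2i+\frac12$ for $1\le i\le s$. Choose them so that the $\tau_{i,\fp}$ are pairwise non-isomorphic. Suppose that $\tau_0$ were induced from a quadratic extension. That extension would be unramified outside~$\fp$, and it would be CM because $\tau_0$ is square-integrable at every real place. This is excluded, so the adjoint lift $\Ad(\tau_0)$ of~\cite{GJ} is cuspidal on~$\GL_3$.

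This lift is of orthogonal type and has trivial central character. Its exponents are $0$ and $\pm(2m+1)$, and its parameter at $\fp$ is bounded and trivial on $\SU(2)$. So the first summand contributes the integers from $-(3m+1)$ to $3m+1$, while $\tau_i[2]$ contributes $\pm(3m+2i)$ and $\pm(3m+2i+1)$. The parameter therefore has weight zero and is adapted. Finally, $\Ad(\tau_{0,\fp})$ determines $\tau_{0,\fp}$ up to one of finitely many quadratic twists, so varying $\tau_0$ gives infinitely many parameters.
\end{proof}

\section{Betti numbers of quaternionic hyperbolic manifolds}\label{sec: Betti}

In this section $[F:\Q]$ is even and $G_0=\Sp(n,1)$ with $n\ge2$. Thus $2N+1=2n+3$.

\subsection{The vanishing theorem}

\begin{thm}\label{thm: vanishing}
Suppose that the set of primes dividing $\fn$ is CM-free. Then for every irreducible finite-dimensional representation $V$ of $\bG(F\otimes\R)$ we have
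\[H^{4t+2}(\Gamma(\fn),V)=0\qquad\text{for }0\le 3t<n.\]
\end{thm}
\begin{proof}
Put $j=4t+2$, and suppose that $\pi$ contributes to~\eqref{eqn: Matsushima} in degree~$j$. By Theorem~\ref{thm: multiplicity}, $\pi$ arises from a regular parameter~$\psi$. By Lemma~\ref{lem: unramified} the $\sigma_i$ are unramified away from~$\fn$, so Proposition~\ref{prop: parity} applies.

Write $\pi_{v_0}=A_\fq(\lambda)$ as in Section~\ref{subsec: real packets}. Let $i$ be the index to which the distinguished factor of $L$ belongs, and put $d=d_i$. Since $d_0=2m+1$, both rows of~\eqref{eqn: degrees} give
\begin{equation}\label{eqn: bound}
j\ge 2n+1-d\qquad\text{and}\qquad j\equiv d+1\pmod2.
\end{equation}
So $d$ is odd. If $i\ge1$, then Proposition~\ref{prop: parity} gives $r_i\ge4$. Since $r_0$ is odd, there are three cases.

\begin{enumerate}
\item Suppose that $r_i\ge4$. Then $4d\le 2n+3$, and so $2d\le n+1$. By~\eqref{eqn: bound} we have $8t+4\ge4n+2-(n+1)$, that is, $8t+3\ge3n$. Since $n\ge3t+1$, this forces $t=0$ and $n=1$, which we have excluded.

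\item Suppose that $i=0$ and $r_0=3$. Then $3(2m+1)\le2n+3$, so $3m\le n$. The congruence $3(2m+1)\equiv2n+3\pmod4$ shows that $n-m$ is even. Now \eqref{eqn: bound} reads $4t+2\ge2(n-m)$, and the right hand side is divisible by~$4$. Hence $4t\ge2(n-m)\ge4n/3$, contradicting $3t<n$.

\item Suppose that $i=0$ and $r_0=1$. Then no general linear factor of~\eqref{eqn: Levi} belongs to the index~$0$, so the distinguished factor is $\Sp(m-1,1)$. The congruence $2m+1\equiv2n+3\pmod 4$ shows that $n+1-m$ is even. By~\eqref{eqn: degrees}, $j$ is divisible by~$4$, which is again a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor: manifolds}
For every $n\ge2$, there are infinitely many commensurability classes of closed quaternionic hyperbolic manifolds of dimension $4n$ which contain manifolds $M$ of arbitrarily large injectivity radius with
\[b_{4t+2}(M)=0\qquad\text{for all }0\le t<n/3.\]
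In particular $b_1(M)=b_2(M)=0$, and $b_j(M)=0$ for every $j<n$ not divisible by~$4$.
\end{cor}
\begin{proof}
Let $F=\Q(\sqrt\ell)$ for a prime $\ell\equiv1\pmod4$. Its fundamental unit has norm~$-1$, so by Lemma~\ref{lem: unit} it has a CM-free prime~$\fp$. Apply Theorem~\ref{thm: vanishing} to $M=\Gamma(\fp^k)\backslash X$ for large~$k$. The odd Betti numbers below degree $n$ vanish because $d\le n+1$ in the first row of~\eqref{eqn: degrees}. Different primes $\ell$ give different commensurability classes, since $F$ is the adjoint trace field of the lattice.
\end{proof}

\begin{example}
Let $F=\Q(\sqrt5)$ and $u=(1+\sqrt5)/2$, and let $\cO_D$ be the icosian ring, a maximal order of~$D$. The Hermitian form $\langle1,\dots,1,-u\rangle$ on $\cO_D^{n+1}$ is unimodular, so the local stabilisers of this lattice are hyperspecial. The prime $\fp=(4+\sqrt5)$ has norm~$11$, and $u\equiv4\pmod\fp$, so $\fp$ is CM-free. The group $\Gamma(\fp)$ is torsion-free by Minkowski's lemma. Thus $\Gamma(\fp)\backslash X$ is a closed manifold with $b_2=0$ for every $n\ge2$.
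\end{example}

\begin{rem}
The manifolds of Corollary~\ref{cor: manifolds} carry no symplectic form. Their fundamental groups are superrigid hyperbolic groups whose first and second integral homology groups are finite, so the construction of \cite[Thm.~7.7]{BL} applies to them. A different way around this hypothesis, in the context of Platonov's conjecture, was given by Lubotzky~\cite{Lub}.
\end{rem}

\subsection{Congruence towers}
We now show that the range in Theorem~\ref{thm: vanishing} is sharp, and that the hypothesis on the level is needed. By Poincar\'e duality it is enough to consider degrees at most~$2n$.

\begin{thm}\label{thm: towers}
Suppose that $F$ has a unit of norm $-1$. Let $\fp$ be a prime of $F$, and let $0<j\le2n$. Then $b_j(\Gamma(\fp^k))=0$ for all $k\ge0$ if either
\begin{enumerate}
\item $j$ is odd and $j<n$, or
\item $j=4t+2$ with $3t<n$, and $\fp$ is CM-free.
\end{enumerate}
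In all other cases $b_j(\Gamma(\fp^k))\to\infty$ as $k\to\infty$.
\end{thm}
\begin{proof}
We have already proved the vanishing. In the other cases we apply Proposition~\ref{prop: growth} to a family from Proposition~\ref{prop: families}. Recall that any non-trivial factor of~\eqref{eqn: Levi} is the distinguished factor for some member of $\Pi_{\psi_{v_0}}$. The degrees are then read off from~\eqref{eqn: degrees}.
\begin{itemize}
\item If $j$ is odd and $j\ge n$, put $d=2n+1-j$. This is even, and $2\le d\le N$. Use family~(a) with distinguished factor $\U(d-1,1)$, whose lowest degree is~$j$.
\item If $4\mid j$, use family~(a) with $d=2$ and $m=n-1$, and with distinguished factor $\Sp(n-2,1)$. The degrees are $4,8,\dots,4n-4$.
\item If $j=4t+2$ and $\fp$ is not CM-free, then some CM extension is unramified outside~$\fp$. It is ramified at $\fp$ by Lemma~\ref{lem: unit}. Use family~(c) with distinguished factor $\Sp(n-1,1)$. The degrees are $2,6,\dots,4n-2$.
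\item If $j=4t+2$ with $3t\ge n$ and $\fp$ is CM-free, put $m=n-2t$ and $s=3t-n$. Then $m\ge1$ because $j\le2n$, and $3m+1+2s=N$. Use family~(b) with distinguished factor $\Sp(m-1,1)$, whose lowest degree is $2(n+1-m)=j$.\qedhere
\end{itemize}
\end{proof}

For example, if $n=4$ and $\fp$ is CM-free, then $b_1$, $b_2$, $b_3$ and $b_6$ vanish throughout the tower, while $b_4$, $b_5$, $b_7$ and $b_8$ tend to infinity. Combining the theorem with Lemma~\ref{lem: sqrt5} gives the following.

\begin{cor}
Let $F=\Q(\sqrt5)$, and let $\fp$ be an odd prime. If one of $\pm(1+\sqrt5)/2$ is a square modulo~$\fp$, then $b_2(\Gamma(\fp^k))=0$ for all~$k$. Otherwise $b_2(\Gamma(\fp^k))\to\infty$. The two cases have densities $3/4$ and $1/4$ respectively.
\end{cor}

\section{Groups of higher rank}\label{sec: higher rank}

\subsection{The range of invariant cohomology}
For any cocompact lattice $\Gamma\subset G_0$, the invariant forms give an injection $H^j(X^u,\C)\to H^j(\Gamma,\C)$. Consider the following two cases.
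\begin{center}
\begin{tabular}{c|c|c}
$G_0$&$c_1$&$c_2$\\ \hline
$\Sp(p,q)$, $p\ge\max(2q,4)$, $q\ge 1$&$2q$&$4q$\\
$\Sp_{2N}(\R)$, $N\ge3$&$N$&$2N-2$
\end{tabular}
\end{center}
By~\cite{VZ} the injection is an isomorphism for $j<c_1$. For CM-free levels we can replace $c_1$ by~$c_2$. In the second case $[F:\Q]$ is odd, so $-1$ has norm~$-1$, and the primes of norm $1$ modulo $4$ form a CM-free set by Lemma~\ref{lem: unit}.

\begin{thm}\label{thm: higher rank}
Let $G_0$ be as in the table.
\begin{enumerate}
\item If the set of primes dividing $\fn$ is CM-free, then $H^j(X^u,\C)\to H^j(\Gamma(\fn),\C)$ is an isomorphism for all $j<c_2$.
\item For every prime $\fp$ we have $b_{c_2}(\Gamma(\fp^k))\to\infty$.
\item If some CM extension is unramified outside $\fp$ and not split at $\fp$, then $b_{c_1}(\Gamma(\fp^k))\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\pi$ contribute to $H^*(\Gamma(\fn),\C)$, with parameter~$\psi$, and put $h=N-m$. If $h=0$ then $\pi_\infty$ is trivial. By strong approximation $\pi$ is then the space of constant functions, which contributes $H^*(X^u,\C)$. If $h=1$ then $d_0=2N-1$, which forces $r_0=1$. This contradicts the congruence of Proposition~\ref{prop: parity}. So by~\eqref{eqn: VZ} it is enough to show that $R\ge c_2$ whenever $h\ge2$.

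Suppose that $G_0=\Sp(p,q)$. Then $h=a+b$ and $\sum a_kb_k\le ab$, so
\[R\ge2pq-2(p-a)(q-b)-ab=2aq+2bp-3ab.\]
If $b=0$, this is at least $4q$. If $b\ge1$, note that the right hand side is linear in $a\in[0,p]$. Its values at the endpoints are $2bp\ge2p$ and $2pq-bp\ge pq$, and both are at least~$4q$.

Suppose that $G_0=\Sp_{2N}(\R)$. Then $\sum a_kb_k\le h^2/4$, so
\[R\ge\tfrac12h(2N+1-h)-\tfrac14h^2.\]
The right hand side is concave in $h\in[2,N]$. It equals $2N-2$ at $h=2$, and $2N-\frac94+\frac14(N-3)^2$ at $h=N$. Since $R$ is an integer, $R\ge2N-2$.

(2) Apply Proposition~\ref{prop: growth} to family~(a) of Proposition~\ref{prop: families} with $d=2$. Take $L=\Sp(p-2,q)\times\U(2)$ or $L=\Sp_{2N-4}(\R)\times\U(1,1)$; in both cases $R=c_2$.

(3) Use family~(c) in the same way. Take $L=\Sp(p-1,q)\times\U(1)$ or $L=\Sp_{2N-2}(\R)\times\U(1)$; in both cases $R=c_1$.
\end{proof}

\end{document}
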